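# Homology as a complete test of symmetry breaking in Rayleigh-Bénard convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Differences between the Betti numbers of hot and cold regions are an empirical indicator of non-Boussinesq convection. We prove that they become a complete test of hot–cold symmetry when the Fourier filter applied before thresholding is varied. For any ensemble of periodic images, the mean Betti numbers at the median threshold agree for every filter if and only if the ensemble is symmetric, up to translation, offset and contrast, once perfectly straight rolls are set aside. The test detects asymmetries that the persistence diagrams of the unfiltered images miss. For convection with temperature-dependent conductivity, we deduce that a Betti number asymmetry must occur, at any Rayleigh and Prandtl number, unless the heat flux through the bottom plate forms straight rolls. The mean Betti numbers then also determine the distribution of the three-dimensional temperature fluctuations and the heat transport.

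## I. Introduction

Chaotic flows are usually compared with models through time averages of a few quantities extracted from images. Such a comparison is conclusive only if one knows what the averages retain and what they lose. This is well understood for power spectra, but much less so for topological measurements.

Homology reduces a thresholded image to counts of components and holes [1]. Krishan *et al.* [2] Fourier-filtered images of spiral defect chaos and thresholded them at the median. They found different mean Betti numbers for hot and cold regions, and simulations traced the difference to non-Boussinesq effects (see also [3]). Kurtuldu, Mischaikow and Schatz [4] developed the difference into an experimental order parameter. Persistent homology, which follows all thresholds at once, has since been applied to convection [5] and to departures from the Boussinesq approximation [6]. These studies are empirical. They do not show that a broken symmetry must affect the Betti numbers, and they allow no conclusion when the Betti numbers agree.

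Uniqueness theorems do exist for individual objects. A shape is determined by the Euler characteristics of its intersections with half-spaces [7]. Closest to our work, Solomon and Bendich [8] proposed varying a convolution filter, and proved that a generic image is determined by the persistence diagrams of all its filtered versions. These theorems use every threshold and a single object. The convection measurement keeps one integer at one data-dependent threshold and then averages over an unknown distribution. Averaging can lose information, since different distributions can have the same expected Euler curve [9].

Here we determine exactly what the averaged measurement contains (Theorem 1). No genericity, Gaussianity, mixing or closeness to onset is assumed.

We then apply this result to convection. The Boussinesq equations are invariant under reflection in the midplane combined with exchange of hot and cold. Near onset, the loss of this invariance is measured by Busse's parameter $Q$ [10]. Theorem 2 gives a nonperturbative statement: an arbitrarily weak monotone variation of the conductivity forces a Betti number asymmetry, whatever the value of $Q$.

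## II. Image analysis procedure

An image is a function $f\in L^2(\mathbb T)$ on the torus $\mathbb T=\mathbb R^2/(2\pi\mathbb Z)^2$, whose area we normalize to one. Any periodic cell can be brought to this form by a linear change of coordinates. Let $\Lambda$ contain one vector from each pair $\pm q$ of nonzero integer vectors, and write

$$f=\langle f\rangle+\operatorname{Re}\sum_{q\in\Lambda}f_qe^{iq\cdot x}.$$

We call $f$ a *straight-roll pattern* if all $q$ with $f_q\ne0$ are parallel. Constants are included.

A *filter* is a finitely supported function $k:\Lambda\to\mathbb C$. It produces the image

$$g=k*f=\operatorname{Re}\sum_q k_qf_qe^{iq\cdot x}.$$

The median $m(g)$ of a trigonometric polynomial is unique, and $|m(g)-m(g')|\le\sup|g-g'|$. The hot and cold regions are $X_h=\{g\ge m(g)\}$ and $X_c=\{g\le m(g)\}$, regarded as subsets of $\mathbb T$.

An *ensemble* is any Borel probability measure $\mu$ on images, such as the distribution of the frames of a time series. The topology of $X_h$ and $X_c$ cannot depend on offset, contrast or position. We therefore form a measure $\mu^\sharp$ in three steps: discard the straight-roll patterns, replace $f$ by $(f-\langle f\rangle)/\|f-\langle f\rangle\|$, and average over translations. The *odd part* of the ensemble is the signed measure

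$$\omega_\mu(E)=\mu^\sharp(E)-\mu^\sharp(-E).$$

It vanishes exactly when the normalized patterns and their negatives are equally likely.

## III. Convection model

The fluid occupies $\mathbb T\times[-\frac12,\frac12]$, with height $z$, between impermeable plates held at temperatures $T_h$ (bottom) and $T_c$ (top). Its temperature obeys

$$C(T)(\partial_tT+\mathbf u\cdot\nabla T)=\nabla\cdot(\lambda(T)\nabla T),\qquad\lambda>0.\tag{1}$$

We will not use the momentum equation, so density and viscosity may depend on temperature in any way. For a solution that is classical up to the plates, the left side of (1) and all horizontal derivatives of $T$ vanish there. Hence

$$T_{zz}=-\kappa\,T_z^2\quad\text{on each plate},\tag{2}$$

where $\kappa$ is the value of $\lambda'/\lambda$ at that plate's temperature.

A *state* is a Borel probability measure on $C^2$ temperature fields that take the prescribed plate values and satisfy (2). Time averages of classical solutions are states, and so are their weak limits.

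A *projection* $K$ produces the image $\sum_ik_i*T(\cdot,z_i)$ from finitely many interior heights. Its mirror image $K^m$ uses the same filters at the heights $-z_i$.

## IV. Results

Let $\beta_{0h},\beta_{1h}$ and $\beta_{0c},\beta_{1c}$ be the Betti numbers of $X_h$ and $X_c$. We add the two asymmetries reported in [2]:

$$\Delta(g)=(\beta_{0h}-\beta_{0c})+(\beta_{1c}-\beta_{1h})=\chi(X_h)-\chi(X_c),$$

where $\chi$ is the Euler characteristic. The ensemble mean is $\bar\Delta_\mu(k)=\int\Delta(k*f)\,d\mu(f)$.

**Theorem 1.** *Two ensembles satisfy $\bar\Delta_\mu(k)=\bar\Delta_{\mu'}(k)$ for every filter $k$ if and only if $\omega_\mu=\omega_{\mu'}$. In particular, $\bar\Delta_\mu$ vanishes for every filter if and only if $\omega_\mu=0$.*

The exception for straight rolls is unavoidable. Their filtered images consist of parallel bands, so $\Delta=0$ however asymmetric the roll profile is.

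Varying the threshold is no substitute for varying the filter. Consider

$$f=\cos x_1+\cos(x_2+\cos x_1+\cos2x_1).$$

The area-preserving diffeomorphism $(x_1,x_2)\mapsto(x_1+\pi,\;x_2+\pi+2\cos x_1)$ carries $f$ to $-f$. The two images therefore have the same histogram, the same Betti numbers at every threshold, and the same persistence diagrams. Yet $-f$ is not a translate of $f$. Averaging over $x_2$ forces the shift in $x_1$ to be $\pi$, and the required shift in $x_2$ is then not constant. By Theorem 1, some filter gives $\Delta(k*f)\ne0$.

The proof rests on the fact that filtering adds constants to the phases and log-amplitudes of the modes. Thus $\bar\Delta_\mu$ is a convolution of $\Delta$ with $\mu$, and we must show that it can be undone. Lemmas 1 and 2 give decay of the convolution kernel. Lemmas 3 and 4 show that none of its relevant harmonics vanishes.

For finite $S\subset\Lambda$ and $\zeta\in\mathbb C^S$, write $g_\zeta=\operatorname{Re}\sum\zeta_qe^{iq\cdot x}$ and $\Delta(\zeta)=\Delta(g_\zeta)$. Let $\zeta_A$ denote the restriction to $A\subset S$. By Hardt's theorem [11], the parameter space of a semialgebraic family splits into finitely many semialgebraic pieces on which the homeomorphism type is constant. Apply this to the sets $\{g_\zeta\ge u\}$. Since the median is continuous, $\Delta$ is a bounded Borel function on $\mathbb C^S$. It is odd, and invariant under translations and positive scalings. Constants $c,C$ below may depend on the finite set of wave vectors.

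### A. Robustness to weak modes

Call $g$ *$\delta$-critical* if $|g-m(g)|\le\delta$ and $|\nabla g|\le\delta$ at some point.

**Lemma 1.** *(a) If $g$ is not $\delta$-critical, and a trigonometric polynomial $v$ satisfies $|v|,|\nabla v|\le\delta/2$, then $\Delta(g+v)=\Delta(g)$.*

*(b) Let $B\subset\Lambda$ be finite and nonempty. The set of $\zeta\in\mathbb C^B$ with all $|\zeta_q|\le3$ for which $g_\zeta$ is $\delta$-critical has volume at most $C\delta^{1/3}$.*

*Proof.* (a) Let $0\le t\le1$. On the median level of $g+tv$ we have $|g-m(g)|\le\delta$, so $|\nabla(g+tv)|>\delta/2$. The median is therefore a regular value for every $t$, and the topology of the two regions does not change.

(b) Assume $\delta\le1$. The lattice generated by $B$ has rank $d=1$ or $2$. Using a basis of it, we may regard $g_\zeta$ as a function on a $d$-dimensional torus and assume that $B$ generates $\mathbb Z^d$. This preserves medians and changes gradients by bounded factors. The function

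$$\psi(y)=\sum_{q\in B}(1-\cos q\cdot y)$$

then vanishes only at $0$, and $|\{\psi\le s\}|\le Cs^{d/2}$. Let $\Omega$ be the complement of a small ball about $0$. It is connected and has measure greater than $1/2$, and $\psi\ge\psi_0>0$ on it.

We first prove the following claim. *If the trigonometric polynomials $G$ and $G'=G-2\tau\psi$, with $\tau>0$, have Lipschitz constants at most $C$ and medians in $[-\delta,\delta]$, then $\tau\le C\delta^{1/3}$.*

The Lipschitz bounds give $\tau\le C$, and we may assume $\tau\psi_0>2\delta$. Put $E=\{G>\delta\}$ and $E'=\{G'\ge-\delta\}$. Since $|E|\le\frac12\le|E'|$,

$$|E\setminus E'|\le|E'\setminus E|\le|\{\tau\psi\le\delta\}|\le C(\delta/\tau)^{d/2}.$$

The set $\Omega$ meets the complement of $E$, and there $G+G'<0$. It also meets $E'$, and there $G+G'>0$. So at some point of $\Omega$ we have $G=-G'\ge\tau\psi_0$. A ball of radius $c\tau$ about that point lies in $E\setminus E'$. Hence $\tau^d\le C(\delta/\tau)^{d/2}$, which proves the claim.

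Now fix $y_0$ and write $g_\zeta(y_0+y)=\sum(a_q\cos q\cdot y+b_q\sin q\cdot y)$. This is an orthogonal change of coefficients. The condition $|\nabla g_\zeta(y_0)|\le C\delta$ confines $b$ to a set of volume $C\delta^d$. Increasing every $a_q$ by $2\tau$ subtracts $2\tau\psi$ from $g_\zeta(y_0+\cdot)-g_\zeta(y_0)$. By the claim and Fubini's theorem, for each $b$ the condition $|g_\zeta(y_0)-m(g_\zeta)|\le C\delta$ confines $a$ to a set of volume $C\delta^{1/3}$.

A $\delta$-critical function satisfies both conditions at one of the $O(\delta^{-d})$ points of a $\delta$-net. Summing over the net gives the bound. ∎

Fix $0<w\le1$. For $\rho\in\mathbb R^A$, let $P_\rho$ be the distribution on $\mathbb C^A$ with independent uniform phases and independent $\log|\zeta_q|$ uniform on $[\rho_q,\rho_q+w]$.

**Lemma 2.** *There are $C,\alpha>0$, depending only on $A$ and $w$, such that for all $\rho$ and all distinct $p,q\in A$,*

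$$P_\rho\{\Delta(\zeta)\ne\Delta(\zeta_{A\setminus q})\}\le Ce^{-\alpha(\rho_p-\rho_q)}.$$

*Proof.* Assume $\rho_p>\rho_q$, and rescale so that the largest coordinate of $\rho$ is $0$. Put $R=-\rho_q\ge\rho_p-\rho_q$, $N=|A|$ and $M=6N+3$. At least one of the intervals $(RM^{-j},RM^{1-j})$, $1\le j\le N$, contains no coordinate of $-\rho$. Write it as $(t,Mt)$.

Let $B$ be the set of modes whose coordinate of $\rho$ is at least $-t$. It is nonempty and does not contain $q$. All other modes have amplitude at most $3e^{-Mt}$. By Lemma 1(a), both values of $\Delta$ equal $\Delta(\zeta_B)$ unless $g_{\zeta_B}$ is $Ce^{-Mt}$-critical. The density of $\zeta_B$ is at most $Ce^{2Nt}$, so by Lemma 1(b) this event has probability at most

$$Ce^{2Nt-Mt/3}=Ce^{-t}.$$

Since $t\ge RM^{-N}$, we can take $\alpha=M^{-N}$. ∎

### B. Betti numbers near a square pattern

Let $p,p'\in\Lambda$ be linearly independent. Put $\phi_1=p\cdot x$, $\phi_2=p'\cdot x$ and $D=|\det(p,p')|$. The pattern $g_0=\cos\phi_1+\cos\phi_2$ has $D$ maxima, $D$ minima and $2D$ saddles $x_j$. The saddles lie over $(\phi_1,\phi_2)=(0,\pi)$ and $(\pi,0)$, on the median level. We need to know on which side of the median each saddle falls after a perturbation.

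Call $q\in\Lambda$ *flat* if $q=ap+bp'$ with integers $a,b$ of equal parity. In that case $e^{iq\cdot x_j}=e_q:=(-1)^a$ at every saddle. Otherwise $\sum_je^{iq\cdot x_j}=0$, because the saddles form a coset of a finite group on which this character is nontrivial.

Let $\ell=\log(1/\varepsilon)$. For non-flat $q$, set $\varepsilon_q=\varepsilon$ and $c_q=1$. For flat $q$, set

$$\varepsilon_q=\varepsilon\ell,\qquad c_q=\frac14\sum_\pm\int_0^{2\pi}\frac{1-\cos\big((a\pm b)\phi\big)}{|\sin\phi|}\,d\phi .$$

This constant is finite because $a\pm b$ are even, and positive because $q\ne0$.

**Lemma 3.** *Let $g_\varepsilon=g_0+\operatorname{Re}\sum_q\varepsilon_qh_qe^{iq\cdot x}$, with finitely many fixed $h_q\in\mathbb C$. For all small $\varepsilon>0$,*

$$\Delta(g_\varepsilon)=-\sum_{j=1}^{2D}\operatorname{sgn}\operatorname{Re}\sum_qc_qh_qe^{iq\cdot x_j},\tag{3}$$

*provided no argument of* sgn *is zero.*

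*Proof.* After subtracting a constant, $g_\varepsilon=g_0+\varepsilon G_1+\varepsilon\ell G_2$, where

$$G_1=\operatorname{Re}\sum_{\text{non-flat}}h_qe^{iq\cdot x},\qquad G_2=\operatorname{Re}\sum_{\text{flat}}h_q(e^{iq\cdot x}-e_q).$$

Note that $\sum_jG_1(x_j)=0$ and that $G_2$ vanishes at every saddle. To locate the median we evaluate

$$I(u)=\int\operatorname{sgn}(g_\varepsilon-\varepsilon u)\,d\phi_1d\phi_2,$$

integrating over all $D$ sheets.

Near $x_j$ use the coordinates $\xi=\cos\frac{\phi_1+\phi_2}2$ and $\eta=\cos\frac{\phi_1-\phi_2}2$, on a small box $|\xi|,|\eta|<r$. The Jacobian is even in each variable and equals $2+O(r^2)$. With $v_j=G_1(x_j)-u$,

$$g_\varepsilon-\varepsilon u=2\xi\eta+\varepsilon v_j+O\big(\varepsilon\ell(|\xi|+|\eta|)\big).$$

The remainder changes the sign only on a set of area $O(r\varepsilon\ell)$. Indeed, where $|\eta|\le|\xi|$, a sign change confines $\eta$ for each $\xi$ to an interval of length $O(\varepsilon\ell)$, and the other sector is symmetric.

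In the integral of $\operatorname{sgn}(2\xi\eta+\varepsilon v_j)$, the region $2|\xi\eta|>\varepsilon|v_j|$ cancels by symmetry. The rest has area $2\varepsilon\ell|v_j|+O(\varepsilon)$. The box therefore contributes $\varepsilon\ell\,(4v_j+O(r)+o(1))$.

Outside the boxes, $\operatorname{sgn}g_0$ integrates to zero. The zero set of $g_0$ is regular there and consists of the lines $\phi_2=\pi\pm\phi_1$. On these lines the arclength satisfies $ds/|\nabla g_0|=d\phi_1/|\sin\phi_1|$. The first variation of area gives the contribution

$$\varepsilon\ell\left(2\int G_2\,\frac{d\phi_1}{|\sin\phi_1|}+o(1)\right).$$

The integrand stays bounded as $r\to0$. For flat $q$ we have $e^{iq\cdot x}=e_qe^{i(a\pm b)\phi_1}$ on the lines, and the sine terms integrate to zero. Letting $\varepsilon\to0$ and then $r\to0$, we obtain

$$\frac{I(u)}{\varepsilon\ell}\to-8D(u-u_*),\qquad u_*=-\operatorname{Re}\sum_{\text{flat}}c_qe_qh_q.$$

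Hence $m(g_\varepsilon)=\varepsilon(u_*+o(1))$.

The perturbed saddles have values $\varepsilon G_1(x_j)+O(\varepsilon^2\ell^2)$. The $j$th saddle thus lies above the median exactly when the $j$th sign in (3) is positive. By Morse theory, $\chi(X_h)$ is $D$ minus the number of saddles above the median, and $\chi(X_c)$ is $D$ minus the number below. This gives (3). ∎

### C. Recovering the ensemble

Let $S\subset\Lambda$ be finite and contain two independent vectors. Let $n\in\mathbb Z^S$ satisfy

$$\sum n_qq=0,\qquad\sum n_q\ \text{odd}.\tag{4}$$

Choose $p\in S$ with $n_p\ne0$, and define

$$\Phi(\zeta)=\sum_{A:\;p\in A\subset S}(-1)^{|S\setminus A|}\Delta(\zeta_A).$$

For $\rho\in\mathbb R^{S\setminus p}$, set $\rho_p=0$ and $\zeta_q=e^{\rho_q+i\theta_q}$. Let $F(\rho)$ be the mean of $\Phi(\zeta)e^{-in\cdot\theta}$ over all phases $\theta$.

**Lemma 4.** *The function $F$ is not almost everywhere zero.*

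*Proof.* Choose $p'\in S$ independent of $p$, and put $S'=S\setminus\{p,p'\}$. By (4) the integrand is translation invariant, so we may fix $\theta_p=\theta_{p'}=0$. Take $\zeta_{p'}=1+\varepsilon s$ with $s\ne0$, and $|\zeta_q|=\varepsilon_qr_q$ with $r_q>0$ for $q\in S'$.

The terms of $\Phi$ with $p'\notin A$ are small perturbations of $\cos\phi_1$, so they vanish by Lemma 1(a). Lemma 3 applies to the other terms for almost every $\theta$. Define

$$W(s)=\sum_{A\subset S'}(-1)^{|S'\setminus A|}\Big\langle\operatorname{sgn}\Big(s+\sum_{q\in A}c_qr_q\cos\theta_q\Big)\,e^{-i\sum_{S'}n_q\theta_q}\Big\rangle_\theta ,$$

and let $\sigma_j=\cos\phi_2(x_j)=-\cos\phi_1(x_j)$. Shift each $\theta_q$ by $q\cdot x_j$ and use the first condition in (4). Dominated convergence then gives, as $\varepsilon\to0$,

$$F\to-\sum_j(-\sigma_j)^{n_p}\sigma_j^{\,n_{p'}}W(\sigma_js).$$

Shifting all phases by $\pi$ shows that $W(-s)=-(-1)^{\sum_{S'}n_q}W(s)$. Since $\sum_Sn_q$ is odd, all saddles contribute equally, and the limit is $-2D(-1)^{n_p}W(s)$.

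The Fourier transform of the measure $dW/ds$ is

$$2\prod_{q\in S'}\big(i^{n_q}J_{n_q}(\tau c_qr_q)-\delta_{n_q,0}\big),$$

where $J_n$ is the Bessel function. Each factor is a nonzero entire function of $\tau$. So for every choice of the $r_q$, the function $W$ is not almost everywhere zero. If $F$ vanished almost everywhere, its limit along a sequence $\varepsilon\to0$ would vanish for almost every $(s,r)$, a contradiction. ∎

In the next statement, products $k\zeta$ are taken coordinatewise.

**Proposition.** *Let $\nu$ be a finite signed measure on $\mathbb C^S$ that is odd and translation invariant. Suppose that $\int\Delta(k\zeta_A)\,d\nu(\zeta)=0$ for each $A\subset S$ and almost every $k\in\mathbb C^A$. Then, for independent $q_1,q_2\in S$,*

$$\int_{\zeta_{q_1}\zeta_{q_2}\ne0}G\,d\nu=0$$

*for every bounded Borel function $G$ that is invariant under positive scalings.*

*Proof.* Let $U_A$ be the set where $\zeta_q\ne0$ for all $q\in A$. We first work on $U_S$.

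Fix $n$ satisfying (4), with $p$ and $F$ as above. Let $F_w(\rho)$ be the mean of $\Phi(\zeta)e^{-in\cdot\arg\zeta}$ under $P_\rho$. By scale invariance, $F_w$ is the convolution of $F$ with an approximate identity. By Lemma 4 we can fix $w$ so small that $F_w$ is not almost everywhere zero. Pairing $A$ with $A\setminus q$ in $\Phi$ and applying Lemma 2 gives

$$|F_w(\rho)|\le C\min(1,e^{\alpha\rho_q})\qquad\text{for each }q\ne p.\tag{5}$$

We claim that the distribution $\hat F_w$ vanishes on no nonempty open set. Suppose it does. Choose a nonzero Schwartz function $\varphi$ whose Fourier transform is supported in a sufficiently small ball about $0$. Then

$$L(s)=\int\varphi(\rho)F_w(\rho)e^{-s\cdot\rho}\,d\rho$$

vanishes on an open box of purely imaginary $s$. Hold all variables but $s_q$ imaginary. By (5), $L$ is holomorphic for $0<\operatorname{Re}s_q<\alpha$ and continuous up to $\operatorname{Re}s_q=0$. Such a function is identically zero if it vanishes on a boundary interval, by Schwarz reflection. Applying this to one variable at a time shows that $L=0$ for all imaginary $s$. Hence $\varphi F_w=0$. Since $\varphi$ is analytic, $F_w=0$ almost everywhere. This contradiction proves the claim.

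Let $\nu_n$ be the image of $e^{in\cdot\arg\zeta}\,\nu|_{U_S}$ under the map $\zeta\mapsto(\log|\zeta_q/\zeta_p|)_{q\ne p}$. By hypothesis $\int\Phi(k\zeta)\,d\nu=0$ for almost every $k$. Multiply by $e^{-in\cdot\arg k}$ and average $k$ over $P_\rho$.

Points outside $U_S$ contribute nothing. If $\zeta_q=0$ for some $q\ne p$, then $\Phi(k\zeta)=0$. If $\zeta_p=0$, the average over $\arg k_p$ vanishes because $n_p\neq0$. We obtain

$$\int F_w(\rho+\rho')\,d\nu_n(\rho')=0\qquad\text{for all }\rho.$$

We now use a standard step in Wiener's Tauberian theorem [12]: if $v\in L^1$, $u\in L^\infty$ and $v*u=0$, then $\hat v$ vanishes on the support of $\hat u$. Take $u=F_w$, and let $v$ be the reflection of $\nu_n$ convolved with a Gaussian. The claim gives $\nu_n=0$.

If $n$ violates (4), then $\nu_n=0$ for any choice of $p$, by translation invariance or by oddness. Different choices of $p$ only change the log-amplitude coordinates linearly. So all angular Fourier coefficients vanish, and $\int_{U_S}G\,d\nu=0$ for every scale-invariant $G$.

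The same argument applies to each subset of $S$ containing $q_1$ and $q_2$. Finally,

$$G\,1_{\{\zeta_{q_1}\zeta_{q_2}\ne0\}}=\sum_{A\ni q_1,q_2}G(\zeta_A)\,1_{U_A}\prod_{q\in S\setminus A}\big(1-1_{\{\zeta_q\ne0\}}\big),$$

where $\zeta_A$ is extended by zero. After the products are expanded, every term has a form already treated. ∎

*Proof of Theorem 1.* The invariances of $\Delta$, and its vanishing on straight rolls, give

$$\bar\Delta_\mu(k)=\tfrac12\int\Delta(k*f)\,d\omega_\mu .$$

This proves one direction.

Conversely, suppose the means agree, and put $\nu=\omega_\mu-\omega_{\mu'}$. Apply the Proposition to the image of $\nu$ on each finite set of modes. On the normalized images with $f_{q_1}f_{q_2}\ne0$, the countably many ratios $f_q/|f_{q_1}|$ separate points, so they generate the Borel sets. Hence $\nu$ vanishes on this set. Countably many such sets cover all normalized images other than straight rolls, so $\nu=0$. ∎

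The filters that reveal an asymmetry are not confined to a null set.

**Corollary.** *Suppose $\omega_\mu\ne0$. For every sufficiently large finite $S$, we have $\bar\Delta_\mu\ne0$ on a subset of $\mathbb C^S$ of positive measure. If standard Gaussian noise on $\mathbb C^S$ is added to the filter, independently of the image, the mean asymmetry is nonzero for almost every $k\in\mathbb C^S$.*

*Proof.* The Proposition requires only almost every filter, so the first assertion holds for some finite set $A$. Let $S\supset A$ and $k'\in\mathbb C^{S\setminus A}$. For each $f$ and almost every $k\in\mathbb C^A$,

$$\Delta((k,tk')*f)+\Delta((k,-tk')*f)\to2\Delta(k*f)\qquad(t\to0).$$

This follows from Lemma 1 if $f$ has a nonzero mode in $A$, and from oddness otherwise. If $\bar\Delta_\mu$ vanished almost everywhere on $\mathbb C^S$, dominated convergence would make it vanish almost everywhere on $\mathbb C^A$. So the first assertion holds for $S$.

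The Gaussian convolution of $\bar\Delta_\mu$ is then a nonzero real-analytic function, and its zero set has measure zero. ∎

### D. Non-Boussinesq convection

For a temperature field write $T-\langle T\rangle=\mathcal A\,\Theta$. Here $\langle T\rangle$ is the horizontal mean at each height, $\mathcal A>0$, and $\|\Theta\|_{C^2}=1$. Define $\mu^\sharp$ and $\omega_\mu$ from $\Theta$ as before, discarding the fields whose wave vectors at all heights lie on one line. Write $\bar\Delta_\mu(K)$ for the mean asymmetry in the projection $K$.

**Lemma 5.** *For any distribution $\mu$ of $C^2$ fields, the numbers $\bar\Delta_\mu(K)$ determine $\omega_\mu$.*

*Proof.* We adapt the Cramér–Wold argument [13]. Let $\nu$ be the difference of two odd parts with the same means. Fix $M$ heights, and let $\Theta_q\in\mathbb C^M$ collect the Fourier coefficients there. Fix a finite $S$ and independent $p,p'\in S$, and put $U=\{\Theta_p\ne0,\ \Theta_{p'}\ne0\}$.

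For vectors $k_q\in\mathbb C^M$, the Proposition applies to the image of $\nu$ under $\zeta_q=k_q\cdot\Theta_q$. For almost every $k_p$ and $k_{p'}$, the set $\{\zeta_p\zeta_{p'}\ne0\}$ agrees with $U$ up to a $|\nu|$-null set. Thus, for every integer $n$,

$$\int_U\Big(\frac{\zeta_p}{|\zeta_p|}\Big)^n\exp\Big(i\operatorname{Re}\sum_{q\ne p}\frac{k_q\cdot\Theta_q}{|\zeta_p|}\Big)\,d\nu=0.$$

For almost every $k_p$, this extends by continuity to all $(k_q)_{q\ne p}$. By Fourier uniqueness, the image of $\nu|_U$ under $(\zeta_p,(\Theta_q)_{q\ne p})/|\zeta_p|$ is zero. That vector determines the same vector with denominator $|\Theta_{p'}|$. Therefore

$$\int_U\exp\Big(i\operatorname{Re}\sum_{q\in S}\frac{k_q\cdot\Theta_q}{|\Theta_{p'}|}\Big)\,d\nu=0$$

for almost every $k$, and by continuity for every $k$.

So $\nu|_U$ annihilates all bounded scale-invariant functions of $(\Theta_q)_{q\in S}$. Now let $S$ exhaust $\Lambda$, and add heights from a dense sequence. The indicator of the original $U$ remains such a function, so $\nu|_U=0$ as in the proof of Theorem 1. Countably many sets $U$ cover all the retained fields. ∎

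If a state has the Boussinesq reflection symmetry, the hot regions of $K$ are distributed like the cold regions of $K^m$. Hence

$$\bar\Delta_\mu(K)+\bar\Delta_\mu(K^m)=0\qquad\text{for every }K.\tag{6}$$

At the midplane $K=K^m$, and (6) is the hot–cold balance tested in [2].

**Theorem 2.** *Suppose $\lambda'(T_h)$ and $\lambda'(T_c)$ are nonzero and have the same sign.*

*(a) Consider a state in which, with positive probability, the heat flux through the bottom plate is not a straight-roll pattern. Then (6) fails for some projection.*

*(b) Consider two states in which this flux is almost surely not a straight-roll pattern. If they give the same $\bar\Delta(K)$ for every $K$, then they have the same joint distribution of $T-\langle T\rangle$, up to horizontal translation, and of the total heat flux through the bottom plate. In particular, their Nusselt numbers agree.*

*(c) Suppose a state is supported on a bounded subset of $C^2$, and the spatial standard deviation of $T_z$ on each plate is bounded below by a positive constant. Then there is $y_0>0$ with the following property. If $0<y<y_0$ and the sections at $z=\pm(\frac12-y)$ are almost surely not straight rolls, then (6) fails for a projection that uses the single height $\frac12-y$.*

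*Proof.* Assume $\kappa>0$; the other case follows by reversing signs. Let $\mathcal P$ be the set of normalized fields for which, on the bottom plate, $\Theta_z$ is nonconstant and

$$\Theta_{zz}=-b_2\Theta_z^2+b_1\Theta_z+b_0\tag{7}$$

for some constants with $b_2>0$. This is a translation-invariant Borel set. The constants are unique, because a continuous nonconstant function on $\mathbb T$ takes infinitely many values.

By (2), the fields of a state satisfy (7) with

$$b_2=\kappa\mathcal A,\qquad b_1=-2\kappa\langle T_z\rangle.\tag{8}$$

Their mirror images $\Theta(x,-z)$ also satisfy (7) with $b_2>0$, by (2) on the top plate. Replacing $\Theta$ by $-\Theta$ reverses the sign of $b_2$. So the negative of any of these fields lies outside $\mathcal P$.

(a) Let $\tilde\mu$ be the equal mixture of $\mu$ and its mirror image. Then

$$\omega_{\tilde\mu}(\mathcal P)=\tilde\mu^\sharp(\mathcal P)>0.$$

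The left side of (6) equals $2\bar\Delta_{\tilde\mu}(K)$. By Lemma 5 it cannot vanish for every $K$.

(b) Here $\mu^\sharp$ is a probability measure, and it equals the restriction of $\omega_\mu$ to $\mathcal P$. Lemma 5 therefore determines it. By (8), both $\mathcal A$ and the bottom value of $\langle T_z\rangle$ are functions of $\Theta$.

(c) At distance $y$ from either plate, (2) gives

$$\frac{T-T_{\rm plate}}y=J-\frac{\kappa y}2J^2+o(y),$$

uniformly in $x$, where $J$ is the inward normal derivative. Write $J=\langle J\rangle+\sigma V$, with $\sigma>0$, $\langle V\rangle=0$ and $\langle V^2\rangle=1$. Put $m_j=\langle V^j\rangle$.

Up to offset and contrast, the section is $V+tV^2+o(y)$, with $t=-\kappa\sigma y/2$. To first order its variance is $1+2tm_3$, and its third central moment is $m_3+3t(m_4-1)$. The derivative of its skewness with respect to $y$ at $y=0$ is therefore

$$-\tfrac32\kappa\sigma\,(m_4-m_3^2-1)=-\tfrac32\kappa\sigma\,\big\langle(V^2-m_3V-1)^2\big\rangle<0 .$$

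The inequality is strict because $V$ takes more than two values. This is an infinitesimal case of van Zwet's theorem on skewness under convex transformations [14].

Let $\Sigma(y)$ be the ensemble mean of the sum of the skewnesses of the two sections. The hypotheses bound the difference quotients uniformly, so $\Sigma'(0)<0$. Hence $\Sigma(y)\ne0$ for all small $y>0$.

Skewness is odd and is unchanged by offset, contrast and translation. When the sections are almost surely not straight rolls, $\Sigma(y)$ is therefore the integral of the skewness against the odd part of their equal mixture. That odd part is nonzero, and Theorem 1 supplies the filter. ∎

## V. Conclusions

The link between non-Boussinesq effects and Betti numbers, observed in [2–4] for particular fluids and parameters, becomes a theorem once the filter is free to vary. The mean asymmetries at the median threshold determine the odd part of the pattern distribution and nothing else. Straight rolls are the only patterns whose asymmetry escapes them. When the conductivity depends on temperature as in Theorem 2, a three-dimensional field and its negative cannot both occur, so the odd part determines the whole distribution.

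These results concern what can be detected in principle. They give no lower bound on the size of the asymmetry, and no estimate of the bandwidth or number of frames needed. Recovering a distribution from noisy Betti numbers may be badly conditioned.

Theorem 2 assumes classical solutions and uses sections away from the midplane. It does not assert that the unfiltered midplane image must be asymmetric, and it does not predict the sign of the asymmetry. It also leaves out fluids of exactly constant conductivity, although Theorem 1 still applies to them. Finally, a failure of (6) shows that the state is asymmetric, which can also happen spontaneously in a Boussinesq fluid [15].

Theorem 1 makes no use of the equations of motion. It applies equally to other periodic planar fields with a candidate sign symmetry, such as the vorticity of a two-dimensional flow or the composition of a separating mixture.
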